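\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{The Limits of Gradual Commitment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study games in which every player may narrow down her own action set over time. We characterize the closure of the set of equilibrium outcomes across all commitment opportunities, orders of moves, and information structures. With connected action spaces and a mild condition on externalities, credibility imposes no restriction: every Nash outcome is a limit of outcomes of strict equilibria in which all information sets are reached. Every profile in the $\alpha$-core is such a limit, and hence, with two players, so is every efficient and individually rational profile. When punishing is costly, one family of inequalities per player describes the entire set, and yields a folk theorem without contracts, transfers, or repetition.
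\end{abstract}

\section{Introduction}

Commitments are seldom made in one stroke, or by one side. A firm closes a plant, and later lets a supply contract lapse; its rival, who may or may not have noticed, takes steps of its own. Each step removes options of the party who takes it and binds nobody else. An observer may know the players' payoffs and yet have little idea of which steps are available, in what order they come, and who sees them. What can she predict?

Bizzotto, Hinnosaar, and Vigier (2022; henceforth BHV) study this question for a single leader who commits once, in public. We answer it for any number of players, any finite number of commitments, and arbitrary timing and information. We maintain throughout that commitments are unconditional: a player can always hold on to any action that she has not herself given up.

An example shows what is at stake. Two firms choose quantities in $[0,1]$, have no costs, and sell at price $1-q_1-q_2$. In the model of BHV the price lies between $1/6$ and $1/3$. Now fix any quantities with $q_1+q_2\le 1$. Ask firm 1 to restrict itself to $\{q_1,1\}$, then firm 2 to commit to $q_2$, and finally firm 1 to settle on $q_1$. Compliance is a Nash equilibrium if a refusal at either of the first two steps leads the rival to produce $1$. Producing $1$ is strictly dominated, however, so this threat looks empty.

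We show that such threats can be made credible. Suppose a firm is asked to give up its good options a few at a time, and expects at each step that the requests will soon stop. Each concession then costs little in expectation, and a small stake suffices to obtain it. With small probability the requests go on until only a ruinous action is left. A firm that does not observe its rival's deviation can be led down this same path with probability one. It carries out the threat, and strictly prefers to comply at every step.

Call an outcome \emph{plausible} if it is a limit of Nash equilibrium outcomes of commitment structures. We obtain three main results, for games with connected action spaces that satisfy a mild condition on externalities. No concavity, monotonicity, or differentiability is assumed. First, every plausible outcome is a limit of outcomes of strict equilibria in which no information set is off the equilibrium path. The plausible set is therefore the same under Nash equilibrium, sequential equilibrium, or any restriction on off-path beliefs, and it is characterized by linear obedience constraints (Theorem~\ref{T1}). Second, every profile in the $\alpha$-core is plausible (Theorem~\ref{T2}). Two players can thus reach any efficient and individually rational profile. Third, when punishing is costly to the punisher, we describe the plausible set in closed form (Theorem~\ref{T3}). For deterministic outcomes the condition is individual rationality. For lotteries it lies between ex ante and interim individual rationality. In the example, all quantities with $q_1+q_2\le1$ are plausible, including those that yield the monopoly price and the competitive price.

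Our paper joins two strands of work. In the first, players commit publicly to subsets of actions; besides BHV, see Renou (2009), Bade, Haeringer, and Renou (2009), and Dutta and Ishii (2016). Bade et al.\ find that commitment to intervals is generically inefficient and that additional rounds do not help. In the second, the analyst varies information (Bergemann and Morris, 2016), or information and timing together (Salcedo, 2013; Doval and Ely, 2020). The last two papers are the closest to ours. Both require each player to choose her action in a single move, and Doval and Ely show by example that their characterization fails once partial commitments are allowed. Salcedo observes that no folk theorem holds in his model, and that its equilibria can be made sequential if no action is strictly dominated. We remove the single-move requirement and allow dominated threats; unlike Doval and Ely, we assume that payoffs are commonly known. Lemma~\ref{L1} adapts the revelation argument of these papers, and the use of an uncertain order of moves goes back to Nishihara (1997).

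The idea of splitting a concession into small pieces is due to Schelling (1960). Gale (2001), Lockwood and Thomas (2002), and Matthews (2013) develop it in games with monotone actions and positive spillovers, and Matthews relates the outcomes to the core. Deng and Conitzer (2017) prove an approximate Nash folk theorem for two players who take turns removing mixed strategies in a finite game. The schedule behind Theorem~\ref{T2} is in this tradition, but it applies to general $n$-player payoffs and leads to exact, strict equilibria with a finite horizon. The folk theorem of Kalai et al.\ (2010) rests on conditional commitments, which we exclude. Finally, our construction borrows two ideas from elsewhere: a mediator can hide a punishment among rare on-path recommendations (Sugaya and Wolitzky, 2017; see also Myerson, 1986), and gradual disclosure can lead an agent on (Ely and Szydlowski, 2020).

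\section{The Model}

\subsection{Setup}

The base game has $n\ge2$ players. Player $i$ has a compact metric action space $A_i$ with at least two points, and a continuous payoff function $u_i$ on $A=\prod_jA_j$. We give $A$ the maximum metric.

A \emph{commitment structure} (CST) is an extensive form of bounded length with perfect recall, in which every move of player $i$ is labeled with a non-empty subset of $A_i$. Her \emph{current set} is the label of her latest move, or $A_i$ if she has not moved. We require that
\begin{enumerate}
\item[(a)] at each information set, the labels of the available moves are subsets of the mover's current set, and cover it;
\item[(b)] at each terminal node, all current sets are singletons.
\end{enumerate}
The final singletons form an action profile, which determines payoffs. By (a), a player can \emph{hold on to} any action in her current set, by always choosing a label that contains it. Nothing else is restricted. Who moves, what she is offered, and what she observes may depend on chance and on earlier moves. Menus may be infinite. To avoid questions of measurability, all lotteries used by chance or by a player have finite support. The games of BHV are CSTs.

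\subsection{Definitions and Notation}

An \emph{outcome} is a Borel probability measure on $A$; we identify a profile with the point mass on it. Distances and limits of outcomes refer to the Prokhorov metric unless stated otherwise.

A \emph{strict equilibrium} of a CST is a pure strategy profile with two properties. First, there are finitely many information sets, and each is reached with positive probability. Second, for some $\gamma>0$, a player who departs from the prescribed move at any information set loses at least $\gamma$ in conditional expected payoff, however she continues. Bayes' rule determines all beliefs in such an equilibrium, and play is sequentially rational.

An outcome is \emph{plausible} if it is a limit of Nash equilibrium outcomes of CSTs. It is \emph{strictly plausible} if it is a limit of strict equilibrium outcomes of CSTs.

For $b\in A_i$, let
\[
m_i(b):=\min_{c\in A_{-i}}u_i(b,c),\qquad M_i(b):=\max_{c\in A_{-i}}u_i(b,c),\qquad v_i:=\max_{b\in A_i}m_i(b).
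\]
Thus $m_i(b)$ is the payoff that $b$ guarantees, and $v_i$ is the pure maxmin payoff. A profile $a$ is \emph{individually rational} if $u_i(a)\ge v_i$ for all $i$. Our main results use two conditions:
\begin{enumerate}
\item[\textbf{(C1)}] each $A_i$ is connected;
\item[\textbf{(C2)}] the base game has a Nash equilibrium $\nu^*$, possibly mixed, such that $u_i(b,\nu^*_{-i})>m_i(b)$ for all $i$ and all $b\in A_i$.
\end{enumerate}
Condition (C2) says that the opponents could always do more harm than they do in equilibrium. It holds, for instance, if actions lie in intervals, externalities are strictly monotone, and some equilibrium is interior. The regularity conditions of BHV therefore imply (C1) and (C2). Section~\ref{S5} gives a substitute for each condition.

\subsection{Duopoly Example}\label{Sduo}

Our running example is the duopoly of BHV, with returns to scale $r\in[0,2)$. Each firm chooses a quantity in $[0,\bar q]$, where $\bar q=2/(2-r)$, and earns
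\begin{equation}\label{duo}
u_i(a)=a_i\,(1-a_j-a_i/\bar q).
\end{equation}
The example in the introduction has $r=0$. The function $m_i(z)=z(1-\bar q-z/\bar q)$ is strictly decreasing, and $v_i=0$. Condition (C2) fails at the single action $b=0$; we show in Appendix~\ref{AD} that the results apply nonetheless.

\section{Preliminaries}\label{S3}

It helps to think of a mediator who privately asks players to give up actions. A \emph{script} for player $i$ is a sequence
\[
A_i=S^0\supsetneq S^1\supsetneq\dots\supsetneq S^L
\]
in which $S^1$ is finite and $S^L$ is a singleton. Each step is a \emph{request}. A \emph{history} is an initial segment $h=(S^0,\dots,S^l)$ with $l\ge1$; its last request \emph{discards} the set $X(h):=S^{l-1}\setminus S^l$. Whenever a construction below repeats a set, the repetition is deleted.

A \emph{schedule} $\omega$ consists of a script for each player and an ordering of all requests that respects each script. It ends in a profile $a(\omega)$. We write $\omega\ni h$ if the history $h$ occurs in $\omega$. A \emph{plan} $\pi$ is a lottery over finitely many schedules, and its outcome is the distribution of $a(\omega)$. Let $\pi(h)$ be the probability that $h$ occurs; $h$ is \emph{on path} if $\pi(h)>0$.

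Let $h$ be a history of player $i$, and $S_j(\omega,h)$ the set held by $j$ when the last request of $h$ is made. For $b\in A_i$, define
\begin{align*}
d(\omega,h,b)&:=\min\Big\{u_i(b,c):c\in\prod_{j\ne i}S_j(\omega,h)\Big\},\\
\Delta_\pi(h,b)&:=\sum_{\omega\ni h}\pi(\omega)\big[u_i(a(\omega))-d(\omega,h,b)\big].
\end{align*}
Here $d$ is what $i$ earns if she insists on $b$ and the others punish her with the actions they still have.

\begin{definition}
A plan has \emph{margin} $\xi\in\mathbb R$ if $\Delta_\pi(h,b)\ge\xi\,\pi(h)$ for every history $h$ and every $b\in X(h)$. It is \emph{$\eta$-obedient} if it has margin $-\eta$, and \emph{strictly obedient} if it has a positive margin.
\end{definition}

These constraints are linear in $\pi$. They ignore whether anyone is willing to punish.

A \emph{$\delta$-grid} is a product $G$ of finite sets $G_i\subseteq A_i$ such that every point of $A_i$ is at distance less than $\delta$ from $G_i$. Let $w(\delta)$ be the largest change in a player's payoff between profiles at distance at most $\delta$, so that $w(\delta)\to0$ as $\delta\to0$. A plan is \emph{elementary} on $G$ if each of its schedules first reduces $A_1,\dots,A_n$ to $G_1,\dots,G_n$, in that order, and then discards one action at a time. Let $\mathcal L(G,\eta)$ be the set of outcomes of $\eta$-obedient elementary plans on $G$. This set is a polytope.\footnote{There are finitely many elementary schedules. At the request that reduces $A_i$ to $G_i$, the function $d$ does not depend on the schedule, so the constraints there amount to a single inequality.}

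\begin{lemma}\label{L1}
If $G$ is a $\delta$-grid, every Nash equilibrium outcome of every CST lies within distance $\delta$ of $\mathcal L(G,2w(\delta))$.
\end{lemma}

The proof, in Appendix~\ref{AA}, records the order in which actions are given up in equilibrium.

\section{Plausible Outcomes}\label{S4}

Our first theorem shows that obedience is the only restriction on outcomes, even under strict equilibrium. Proofs for this section are in Appendix~\ref{AB}.

\begin{theorem}\label{T1}
Suppose (C1) and (C2) hold. For any outcome $\mu$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\mu$ is plausible;
\item[(ii)] $\mu$ is strictly plausible;
\item[(iii)] $\mu$ is a limit of outcomes of $\eta_k$-obedient plans with $\eta_k\to0$.
\end{enumerate}
Moreover, for any $\delta_k$-grids $G^k$ with $\delta_k\to0$, the polytopes $\mathcal L(G^k,2w(\delta_k))$ converge to the set of plausible outcomes in Hausdorff distance.
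\end{theorem}

The theorem follows from Lemma~\ref{L1} and the next result.

\begin{proposition}\label{P1}
Suppose (C1) and (C2) hold. For every $\lambda>0$ there is $\eta>0$ such that the outcome of any $\eta$-obedient plan is within $\lambda$, in total variation, of a strict equilibrium outcome of some CST.
\end{proposition}

The number $\eta$ does not depend on the plan, and in particular not on how many requests it contains.

To see the main idea, take two players with $A_i=[0,1]$ and
\begin{equation}\label{spite}
u_i(a)=-a_i-\chi a_j,\qquad 0<\chi<1.
\end{equation}
The harshest punishment, $a_i=1$, costs the punisher more than her opponent could ever give her or take from her. Suppose, however, that she holds $\{0,1/K,\dots,1\}$. At each step a fair coin decides whether she is asked to commit to her lowest remaining action or to discard it. If she complies throughout, her opponent plays $0$; if she refuses, he plays $1$. Discarding her lowest action raises her expected action by at most $2/K$, so for $K>2/\chi$ she strictly prefers to comply. With probability $2^{-K}$ she ends up playing $1$. Once this script is on path, the mediator can use it whenever the opponent deviates. The threat against the punisher is made credible in the same way.

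In general a player may be called on to punish at any stage of a plan, when her remaining set may have large gaps. We therefore let her keep a \emph{ladder} of intermediate actions. Its rungs must be attractive enough to lead her on, yet not so attractive that she later refuses to give them up. These demands can be reconciled if she always assigns some probability to being the first to move, and the proof begins by arranging this. We then add rare schedules in which she moves first and is rewarded for descending the ladder. They put every needed punishment on path and make her incentives strict. Her opponents deliver the rewards along scripts that they follow, much more often, in a plan that is already strictly obedient.

\section{The Reach of Gradual Commitment}\label{S5}

We now translate obedience into conditions on the base game. Proofs for this section are in Appendix~\ref{AC}.

\subsection{Efficient Outcomes}

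A profile $a^*$ is in the \emph{$\alpha$-core} (Aumann, 1961) if no coalition has a joint action that guarantees all its members more. That is, for every non-empty set of players $J$ and every $x_J\in A_J$, there are $j\in J$ and $c_{-J}\in A_{-J}$ such that
\begin{equation}\label{core}
u_j(x_J,c_{-J})\le u_j(a^*).
\end{equation}

\begin{theorem}\label{T2}
Suppose (C1) and (C2) hold. For every $a^*$ in the $\alpha$-core and every $\lambda>0$, some CST has a strict equilibrium in which $a^*$ is played with probability at least $1-\lambda$.
\end{theorem}

We build a schedule backwards. Starting from $a^*$, we hand back to the players any action that the actions already handed back can deter. If the process stalled, connectedness would give each unfinished player an action on the boundary of her set that is not deterred. Together these actions would block $a^*$.

With two players, the $\alpha$-core consists of the individually rational profiles that are weakly Pareto efficient in $A$. This set is never empty, since a profile of maxmin actions is individually rational and can be improved to an efficient one.

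\begin{corollary}
In a two-player game satisfying (C1) and (C2), every Pareto efficient and individually rational profile is strictly plausible.
\end{corollary}

Condition (C2) excludes dilemmas in which equilibrium play is already the worst punishment. An example is $u_i(a)=2\sqrt{a_j}-a_i$ on $[0,2]^2$. The following substitute covers that game, with $a^*=(1,1)$.

\begin{proposition}\label{P2}
In Proposition~\ref{P1} and Theorems~\ref{T1}--\ref{T3}, condition (C2) may be replaced by the following: some profile $a^*$ satisfies the $\alpha$-core condition \eqref{core} with strict inequality whenever $x_J\ne a^*_J$, and has $u_i(b,a^*_{-i})>m_i(b)$ for all $i$ and $b$.
\end{proposition}

\subsection{Costly Punishments}

Call an outcome $\mu$ \emph{secure} if
\begin{equation}\label{secure}
\int_{\{a:\ m_i(a_i)<t\}}\big(u_i(a)-t\big)\,d\mu(a)\ \ge\ 0\qquad\text{for all $i$ and all $t\le v_i$.}
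\end{equation}
In words, conditional on ending with an action that does not guarantee $t$, a player must expect at least $t$. Otherwise she would refuse to give up her last action that does guarantee $t$. Security implies the ex ante condition $\mathbb E[u_i]\ge v_i$, as one sees by taking $t=v_i$. It is implied by the interim condition $\mathbb E[u_i\mid a_i]\ge v_i$. For a single profile, all three reduce to individual rationality.

We say that \emph{punishments are costly} on a closed set $Y\subseteq A$ if there are non-empty closed sets $P_i\subseteq A_i$ such that, for all $i$,
\begin{align}
\min_{c\in P_{-i}}u_i(b,c)&=m_i(b)&&\text{for all } b\in A_i,\label{Pa}\\
u_i(p,a_{-i})&\le u_i(a)&&\text{for all } p\in P_i \text{ and } a\in Y.\label{Pb}
\end{align}
In the duopoly, this holds with $Y=A$ and $P_i=\{\bar q\}$.

\begin{theorem}\label{T3}
In any base game, every plausible outcome is secure. If (C1) and (C2) hold and punishments are costly on $Y$, then every secure outcome supported on $Y$ is strictly plausible.
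\end{theorem}

For the second part, we ask each player to discard her actions in decreasing order of the payoff they guarantee, and tell her which action to play only when its turn comes. Her obedience constraints are then, approximately, the inequalities \eqref{secure}. She keeps her punishments until the end, when by \eqref{Pb} she has no reason to insist on them.

Punishments are costly whenever players can burn enough money. Burning also supplies the intermediate steps that connectedness otherwise provides, so the next result covers finite games.

\begin{corollary}\label{Cburn}
Take any base game satisfying (C2). Let player $i$ also choose an amount $z_i\in[0,B]$ that is deducted from her payoff, where $B>\max u_i-\min u_i$ for all $i$. In the extended game, an outcome without burning is plausible if and only if it is secure in the original game, and it is then strictly plausible.
\end{corollary}

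\subsection{Gradualism and Secrecy}

Our construction uses many steps and keeps deviations hidden. Neither feature can be dropped. The game \eqref{spite} satisfies (C1) and (C2), and punishments are costly on $A$ with $P_i=\{1\}$. By Theorem~\ref{T3}, every profile with $a_i+\chi a_j\le\chi$ for both players is strictly plausible.

\begin{proposition}\label{P3}
In the game \eqref{spite}, the outcome is $(0,0)$ in each of the following cases:
\begin{enumerate}
\item[(i)] the CST is a multistage game in which all earlier moves, including those of chance, are observed, and play is subgame perfect;
\item[(ii)] no player ever moves more than $T$ times, where $T<1/\chi$, and play is sequentially rational for some finitely supported beliefs.
\end{enumerate}
\end{proposition}

Thus the equivalence in Theorem~\ref{T1} arises from combining the two strands of literature discussed in the introduction. In this game neither of them alone moves play away from the dominant actions.

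\section{Application}\label{S6}

We return to the duopoly of Subsection~\ref{Sduo}.

\begin{proposition}\label{P4}
Let payoffs be given by \eqref{duo}, with $0\le r<2$. An outcome is plausible if and only if
\[
\mathbb E[u_i\mid a_i>z]\ \ge\ z(1-\bar q-z/\bar q)
\]
for each firm $i$ and every $z\ge0$ such that $a_i>z$ has positive probability. Every such outcome is strictly plausible. In particular, a pair of quantities is strictly plausible if and only if neither firm makes a loss.
\end{proposition}

Consider $r=0$, and let $q=a_1+a_2$. Producer surplus is $q(1-q)$ and consumer surplus is $q^2/2$. With one public commitment by a leader, the results of BHV give maxima of $2/9$ and $25/72$, respectively. Here producer surplus reaches the monopoly level $1/4$, with any division between the firms. Total welfare reaches its first-best level $1/2$, at $q=1$. So does consumer surplus, and no plausible lottery gives consumers more, because expected profits cannot be negative.

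Security has content beyond non-negative expected profit. Still with $r=0$, consider a non-degenerate lottery between collusion at $(1/4,1/4)$ and a price war at $(x,x)$, where $x>1/2$. It is plausible if and only if expected profit is non-negative and $x(1-2x)\ge-1/16$. Firms can be led to a quantity at which they know they will lose money. But in such a lottery the loss cannot exceed $1/16$, however unlikely the price war.

\section{Conclusion}

When players can give up options gradually and in private, a threat is limited by whether the punisher still has the means to carry it out. Her willingness to do so places no further limit. This reduces the analysis of all commitment structures to linear constraints on the order in which actions are discarded.

The results concern the closure of the set of equilibrium outcomes, and the structures we build may have other equilibria. Without costly punishments, our characterization is by polytopes whose description grows rapidly with the grid. The corresponding characterization for public commitments alone, and the extension to uncertain payoffs, are not settled here.

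\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Aumann, R. (1961). The core of a cooperative game without side payments. \emph{Transactions of the American Mathematical Society} 98, 539--552.
\item Bade, S., G. Haeringer, and L. Renou (2009). Bilateral commitment. \emph{Journal of Economic Theory} 144, 1817--1831.
\item Bergemann, D., and S. Morris (2016). Bayes correlated equilibrium and the comparison of information structures in games. \emph{Theoretical Economics} 11, 487--522.
\item Bizzotto, J., T. Hinnosaar, and A. Vigier (2022). The limits of limited commitment. arXiv:2205.05546.
\item Deng, Y., and V. Conitzer (2017). Disarmament games. \emph{Proceedings of the 31st AAAI Conference on Artificial Intelligence}.
\item Doval, L., and J. Ely (2020). Sequential information design. \emph{Econometrica} 88, 2575--2608, and supplement.
\item Dutta, R., and R. Ishii (2016). Dynamic commitment games, efficiency and coordination. \emph{Journal of Economic Theory} 163, 699--727.
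\item Ely, J., and M. Szydlowski (2020). Moving the goalposts. \emph{Journal of Political Economy} 128, 468--506.
\item Gale, D. (2001). Monotone games with positive spillovers. \emph{Games and Economic Behavior} 37, 295--320.
\item Kalai, A., E. Kalai, E. Lehrer, and D. Samet (2010). A commitment folk theorem. \emph{Games and Economic Behavior} 69, 127--137.
\item Lockwood, B., and J. Thomas (2002). Gradualism and irreversibility. \emph{Review of Economic Studies} 69, 339--356.
\item Matthews, S. (2013). Achievable outcomes of dynamic contribution games. \emph{Theoretical Economics} 8, 365--403.
\item Myerson, R. (1986). Multistage games with communication. \emph{Econometrica} 54, 323--358.
\item Nishihara, K. (1997). A resolution of $N$-person prisoners' dilemma. \emph{Economic Theory} 10, 531--540.
\item Renou, L. (2009). Commitment games. \emph{Games and Economic Behavior} 66, 488--505.
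\item Salcedo, B. (2013). Implementation without commitment in moral hazard environments. arXiv:1303.0916.
\item Schelling, T. (1960). \emph{The Strategy of Conflict}. Harvard University Press.
\item Sugaya, T., and A. Wolitzky (2017). Bounding equilibrium payoffs in repeated games with private monitoring. \emph{Theoretical Economics} 12, 691--729.
\end{list}}

\appendix
\numberwithin{lemma}{section}

\section{Appendix of Section \ref{S3}}\label{AA}

\begin{proof}[Proof of Lemma~\ref{L1}]
Choose maps $\varphi_i:A_i\to G_i$ that fix $G_i$ and move every point by less than $\delta$. Fix a Nash equilibrium of a CST. Finitely many plays have positive probability, and we turn each into a schedule. First reduce every $A_i$ to $G_i$. Then, whenever a player $i$ moves from a current set $S$ to $S'$, discard the elements of $\varphi_i(S)\setminus\varphi_i(S')$ one at a time, in a fixed order. The resulting plan is elementary. Its outcome is the image of the equilibrium outcome under $\varphi=(\varphi_i)_i$, and so is within $\delta$ of it.

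Let $h$ be an on-path history of $i$ with $X(h)=\{b\}\subseteq G_i$. By perfect recall, an information set of $i$ and a move there determine her script up to and including that move. The event that $h$ occurs is therefore a disjoint union of events of the form ``$i$ reaches the information set $I$ and makes the move $x$,'' where $x$ is the move that causes $b$ to be discarded. Fix such an event, and an action $b'$ in her current set at $I$ with $\varphi_i(b')=b$. Instead of making the move $x$, she could hold on to $b'$. Her opponents must end in their current sets, whose images under $\varphi$ are the sets $S_j(\omega,h)$. She would thus obtain at least $d(\omega,h,b)-w(\delta)$. This deviation is unprofitable in conditional expectation, and rounding changes her equilibrium payoff by at most $w(\delta)$. Summing over the events gives $\Delta_\pi(h,b)\ge-2w(\delta)\pi(h)$.

At the request that reduces $A_i$ to $G_i$, each opponent $j$ holds at least $G_j$, so $d\le v_i+w(\delta)$. The equilibrium payoff is at least $v_i$, and the same bound follows.
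\end{proof}

\section{Appendix of Section \ref{S4}}\label{AB}

In this appendix we normalize payoffs so that $0\le u_i\le1$. Every plan then has margin $-1$. We also apply the notation $\pi(h)$ and $\Delta_\pi$ to non-negative combinations of plans; rescaling such a combination into a plan preserves its margin.

\subsection*{Regular games}

A pair $(f,g)$ of continuous functions on $A_i$ is \emph{gapless} if for every $t$ with $\min g\le t\le v_i$ there is $b\in A_i$ with $f(b)<t<g(b)$. Let
\[
e_i^\varepsilon:=\varepsilon m_i+(1-\varepsilon)M_i .
\]
The base game is \emph{regular} if
\begin{enumerate}
\item[(R1)] $(e_i^\varepsilon,M_i)$ is gapless for all $i$ and all $\varepsilon\in(0,1)$;
\item[(R2)] some strictly obedient plan has an outcome $\nu$ such that $(m_i,u_i(\cdot,\nu_{-i}))$ is gapless for all $i$, where $\nu_{-i}$ is the marginal of $\nu$ on $A_{-i}$.
\end{enumerate}
We prove Proposition~\ref{P1} and Theorem~\ref{T1} for all regular games.

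\begin{lemma}\label{Lgap}
Suppose $f<g$ on a connected subset of $A_i$ that contains a minimizer of $g$ and a point at which $g>v_i$. Then $(f,g)$ is gapless.
\end{lemma}

\begin{proof}
If $\min g\le t\le v_i$, the open sets $\{f<t\}$ and $\{g>t\}$ both meet the subset and together cover it. By connectedness they intersect.
\end{proof}

\begin{lemma}\label{Lreg}
Let $\nu^*$ be a Nash equilibrium of the base game with $u_i(\nu^*)>v_i$ for all $i$. Obtain $\nu$ from $\nu^*$ by rounding each action to a nearest point of a $\delta$-grid. For small $\delta$, $\nu$ is the outcome of a strictly obedient plan. Consequently, (C1) and (C2) imply regularity.
\end{lemma}

\begin{proof}
Draw $a$ from $\nu$ and, independently, a uniform order of the players. In that order, ask each $i$ to commit to $a_i$. Conditional on her request, $i$ expects at least $u_i(\nu^*)-w(\delta)$. With probability $1/n$ she is first, and then $d\le v_i$. Otherwise $d\le u_i(b,a_{-i})$, whose expectation is at most $u_i(\nu^*)+w(\delta)$. The plan thus has margin $\min_i(u_i(\nu^*)-v_i)/n-2w(\delta)$, which is positive for small $\delta$.

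Applying (C2) to a maximizer of $m_i$ gives $u_i(\nu^*)>v_i$. By compactness, for small $\delta$ we have $m_i<u_i(\cdot,\nu_{-i})\le M_i$ everywhere, and $\max_bu_i(b,\nu_{-i})>v_i$. Under (C1), Lemma~\ref{Lgap} gives (R1) and (R2).
\end{proof}

\subsection*{From plans to strict equilibria}

Fix a plan $\pi$. An action of player $j$ is \emph{reachable} from an initial segment of her script, possibly the trivial segment $(A_j)$, if some script of positive probability extends that segment and ends in that action. Define $d^*$ and $\Delta^*_\pi$ like $d$ and $\Delta_\pi$, but with each $S_j(\omega,h)$ replaced by the set of actions reachable from $j$'s current segment.

\begin{lemma}\label{Limp}
If $\inf_{b\in X(h)}\Delta^*_\pi(h,b)>0$ for every on-path $h$, then the outcome of $\pi$ is a strict equilibrium outcome of a CST.
\end{lemma}

\begin{proof}
Chance secretly draws $\omega$ from $\pi$, and the requests are made in order. Facing the last request of $h=(S^0,\dots,S^l)$, a player observes only $h$. She either complies, choosing $S^l$, or refuses, choosing $\{b\}$ for some $b\in X(h)$. A player who refuses does not move again. After the first refusal, the other players are led in turn along scripts of positive probability that extend their current segments and end in a profile attaining $d^*(\omega,h,b)$. Further refusals do not affect the requests made to anyone else.

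This is a CST. Its information sets are the on-path histories, so all are reached if everyone complies. By Bayes' rule, choosing $\{b\}$ at $h$ lowers the conditional expected payoff by $\Delta^*_\pi(h,b)/\pi(h)$. There are finitely many on-path histories, so this loss is bounded away from zero.
\end{proof}

\subsection*{Ladders}

Fix a player and drop her index. Let $(f,g)$ be gapless, with $m\le f$ and $m\le g\le1$. The open intervals $(f(b),g(b))$, together with $(-\infty,\min g)$, cover $(-\infty,v]$. By compactness there are a finite set $\Lambda$ of actions and $\zeta\in(0,1)$ such that, for each $t\le v$, one of the following holds: $\min g\ge t+2\zeta$, or some $b\in\Lambda$ has $f(b)\le t-2\zeta$ and $g(b)\ge t+2\zeta$. We call $(\Lambda,\zeta)$ a \emph{ladder} for $(f,g)$.

For integers $k\ge0$, put
\[
t_k:=v-k\zeta,\qquad \Lambda_k:=\{b\in\Lambda:f(b)\le t_k-2\zeta\}.
\]
For a non-empty compact set $S$, let $s(S):=\max_Sm$, and let $k(S)$ be the integer $k$ with $t_k-\zeta<s(S)\le t_k$. The definitions give
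\begin{align}
&f(b)<s(S)-\zeta&&\text{if } b\in\Lambda_{k(S)},\label{lad1}\\
&\max_{S\cup\Lambda_k}m\le t_k\quad\text{and}\quad\max_{S\cup\Lambda_k}g\ge t_k+2\zeta&&\text{if } 0\le k\le k(S).\label{lad2}
\end{align}
Given a script $\sigma=(S^0,\dots,S^L)$, replace each $S^l$ with $l\ge1$ by the \emph{block}
\[
S^l\cup\Lambda_k,\qquad k=k(S^{l-1}),\dots,k(S^l),
\]
and add $S^L$ at the end of the last block. We say that the entry $S^l\cup\Lambda_k$ has \emph{rank} $k$, and give $S^0$ rank $0$; the added final entry has no rank. The sets in this list decrease, and the rank rises by zero or one from each ranked entry to the next. Deleting repetitions gives the \emph{padded script} $\hat\sigma$. It ends in the same action as $\sigma$. Up to the end of block $l$, it depends only on $S^0,\dots,S^l$.

\begin{lemma}\label{Llad}
There is $\theta\in(0,\zeta/2]$, depending only on the ladder, with the following property. For every script $\sigma$ there is a finite lottery $\rho_\sigma$ over scripts such that $\rho_\sigma(\hat\sigma)\ge\theta$ and, for every history $h$ and $b\in X(h)$,
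\begin{equation}\label{solo}
\sum_{\tau\ni h}\rho_\sigma(\tau)\big[g(a(\tau))-m(b)\big]\ \ge\ \theta\,\rho_\sigma(h),
\end{equation}
where $a(\tau)$ is the final action of $\tau$.
\end{lemma}

\begin{proof}
Let $p=\zeta/5$ and $K=\lfloor1/\zeta\rfloor\ge k(S^L)$. For $k=0,\dots,k(S^L)$, let $\sigma_k$ follow the list above through its last entry of rank $k$, and then \emph{jump} to a single maximizer of $g$ on that entry. Give $\sigma_k$ weight $p^k$ and $\hat\sigma$ weight $p^{K+1}$, and normalize to obtain $\rho_\sigma$. The total weight is less than $2$, so $\rho_\sigma(\hat\sigma)\ge\theta:=p^{K+1}/2$.

We show that the weighted average of the bracket in \eqref{solo} is at least $\zeta/2$. If the last request of $h$ is the jump of some $\sigma_k$, the bracket for that script is at least $2\zeta$, by \eqref{lad2}. Other terms arise only if $h$ is a history of $\hat\sigma$. Consider then the first appearance in the list of the last set of $h$.

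If this is the unranked final entry, the only other term is that of $\hat\sigma$. Here $b\in\Lambda_{k(S^L)}$, and \eqref{lad1} gives $m(b)\le f(b)<m(a(\sigma))-\zeta\le g(a(\sigma))-\zeta$.

If the entry has rank $k$, the other terms are those of $\hat\sigma$ and of $\sigma_{k'}$ for $k'\ge k$. The preceding entry has rank at least $k-1$, so $m(b)\le t_k+\zeta$. By \eqref{lad2}, the bracket for $\sigma_k$ is at least $\zeta$. The remaining brackets are at least $-1$, and have total weight at most $p^{k+1}/(1-p)\le p^k\zeta/4$. The average over these terms is at least $(\zeta-\zeta/4)/(1+\zeta/4)\ge\zeta/2$.
\end{proof}

\subsection*{Guarded plans}

Let $\pi^\circ(h)$ be the probability that $h$ occurs and no other player receives a request before the last request of $h$. A plan is \emph{$\varepsilon$-guarded} if $\pi^\circ(h)\ge\varepsilon\pi(h)$ for all $h$. For the rest of this appendix the game is regular.

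\begin{lemma}\label{Lbase}
There is $\gamma\in(0,1)$ such that, for every $c\in A$, there are scripts $\tau^c_j$ ending in $c_j$, and a $\gamma$-guarded plan $\beta_c$ with margin $\gamma$, under which each $\tau_j^c$ has probability at least $\gamma$.
\end{lemma}

\begin{proof}
Start from the plan in (R2). With small probability, choose a player uniformly and move all her requests to the front. This changes neither the scripts nor the outcome $\nu$. We obtain a plan $\beta$ that is $\gamma_0$-guarded and has margin $\gamma_0$, for some $\gamma_0\in(0,1)$.

For each $j$ take a ladder for $(m_j,u_j(\cdot,\nu_{-j}))$. Let $\theta_0$ be the least of the constants in Lemma~\ref{Llad}, and let $\tau^c_j$ be the padded version of the script $(A_j,\{c_j\})$. Define a plan $E_j$ as follows. Player $j$ first completes a script drawn from $\rho_{(A_j,\{c_j\})}$. The others then follow an independent draw from $\beta$, with $j$'s requests deleted. Let $\beta_c$ be proportional to $\beta+p\sum_jE_j$, where $p=\gamma_0/(2n)$.

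Take a history $h$ of $i$ and $b\in X(h)$. For $j\ne i$ we have $E_j(h)=\beta(h)$, and \eqref{solo} gives $\Delta_{E_i}(h,b)\ge\theta_0E_i(h)$. Before normalization, therefore,
\begin{gather*}
\beta_c(h)\le2\beta(h)+pE_i(h),\qquad \beta_c^\circ(h)\ge\gamma_0\beta(h)+pE_i(h),\\
\Delta_{\beta_c}(h,b)\ge\tfrac12\gamma_0\beta(h)+p\theta_0E_i(h).
\end{gather*}
The normalizing factor is less than $2$. So $\gamma=p\theta_0/2$ has all the required properties.
\end{proof}

\begin{lemma}\label{Lguard}
Let $\lambda\in(0,1)$, $\varepsilon=\lambda\gamma^2/(2n)$, and $\eta\ge0$. For every $\eta$-obedient plan $\pi$ there is an $\eta$-obedient, $\varepsilon$-guarded plan whose outcome is within $\lambda$ of that of $\pi$ in total variation.
\end{lemma}

\begin{proof}
Let $\bar\beta=\sum_\omega\pi(\omega)\beta_{a(\omega)}$. Define a plan $F_i$ by drawing $\omega$ from $\pi$, letting $i$ complete her script in $\omega$ first, and then leading each $j\ne i$ along $\tau_j^{a(\omega)}$. It has the same outcome as $\pi$. Consider
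\[
\pi'=\pi+\lambda\bar\beta+2\varepsilon\sum_iF_i .
\]
After normalization, its outcome is within $\lambda$ of that of $\pi$.

Take a history $h$ of $i$ and $b\in X(h)$. Then $F_i(h)=\pi(h)$ and $\Delta_{F_i}(h,b)\ge\Delta_\pi(h,b)$, because moving first can only lower $d$. For $j\ne i$, Lemma~\ref{Lbase} gives $F_j(h)\le\bar\beta(h)/\gamma$, so
\[
2\varepsilon\sum_{j\ne i}F_j(h)\le\lambda\gamma\bar\beta(h)\le\lambda\Delta_{\bar\beta}(h,b).
\]
Hence $\Delta_{\pi'}(h,b)\ge-\eta(1+2\varepsilon)\pi(h)\ge-\eta\pi'(h)$. Finally, $\pi'(h)\le2\pi(h)+2\lambda\bar\beta(h)$, while $(\pi')^\circ(h)\ge2\varepsilon\pi(h)+\lambda\gamma\bar\beta(h)\ge\varepsilon\pi'(h)$.
\end{proof}

The next lemma shows that, in a guarded plan, the rungs of the ladder are not tempting.

\begin{lemma}\label{Lpad}
Let $\pi$ be $\varepsilon$-guarded with margin $\xi$, and take a ladder $(\Lambda,\zeta)$ for $(e_i^\varepsilon,M_i)$. Let $h=(S^0,\dots,S^l)$ be an on-path history of $i$. Every action $b$ that padding discards in block $l$ satisfies
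\[
\Delta_\pi(h,b)\ge\min\{\xi,\zeta\}\,\pi(h).
\]
\end{lemma}

\begin{proof}
Either $b\in X(h)$, and there is nothing to prove, or $b\in\Lambda_{k(S^{l-1})}$. In the latter case, guardedness and \eqref{lad1} give
\[
\mathbb E[d(\omega,h,b)\mid h]\le e_i^\varepsilon(b)<s(S^{l-1})-\zeta .
\]
Let $b^+$ maximize $m_i$ on $S^{l-1}$. Partition the event $h$ according to the history at which $b^+$ is discarded, with one more cell for the event that $b^+$ is played. On each cell of the first kind, the conditional expected payoff is at least $m_i(b^+)+\xi$. On the last, the payoff is at least $m_i(b^+)$. Thus $\mathbb E[u_i\mid h]\ge s(S^{l-1})+\min\{\xi,0\}$. Subtracting gives the result.
\end{proof}

\subsection*{The main argument}

\begin{proof}[Proof of Proposition~\ref{P1}]
It suffices to obtain distance $3\lambda$, for $\lambda\in(0,1)$.

\emph{Step 1: constants.} Take $\gamma$ from Lemma~\ref{Lbase} and $\varepsilon$ from Lemma~\ref{Lguard}. By (R1), each player has a ladder for $(e_i^\varepsilon,M_i)$. From now on, padding and the lotteries $\rho_\sigma$ refer to these ladders. Let $\theta$ be the least of $\gamma$ and their constants in Lemma~\ref{Llad}. Choose a finite set $Q\subseteq A$ such that
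\[
\max_{c\in Q}u_i(b,c_{-i})\ge M_i(b)-\theta/2\qquad\text{for all $i$ and $b$,}
\]
and let $\beta$ be the average of the plans $\beta_c$ over $c\in Q$. It is $\varepsilon$-guarded and has margin $\gamma$. Put
\[
\kappa=\frac{\lambda\theta\gamma}{4n|Q|},\qquad \eta=\frac{\kappa\theta^2}{32},
\]
and let $Z$ be a $\delta$-grid with $w(\delta)\le\eta$. None of these objects depends on the plan to be approximated. Now take an $\eta$-obedient plan $\pi$. By Lemma~\ref{Lguard}, at a cost of $\lambda$ in total variation, we may assume that it is $\varepsilon$-guarded.

\emph{Step 2: the new plan.} Obtain $\hat\pi$ and $\hat\beta$ from $\pi$ and $\beta$ by replacing each request with the requests of its block, made consecutively. Outcomes are unchanged. Let $\Sigma_i$ be the finite set of the following scripts of $i$:
\begin{itemize}
\item $(A_i,\{x\})$, for $x\in Z_i$;
\item $(S^0,\dots,S^l,\{x\})$, for each history $(S^0,\dots,S^l)$ that is on path under $\pi$ or $\beta$, and each $x\in S^l$.
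\end{itemize}
Define a plan $H_i$ as follows. With probability $1/2$, draw $\sigma$ from the distribution of $i$'s script under $\pi$; otherwise draw it uniformly from $\Sigma_i$. Draw $\tau$ from $\rho_\sigma$, and choose $c\in Q$ to maximize $u_i(a(\tau),c_{-i})$. Player $i$ completes $\tau$ first, and then each $j\ne i$ follows the padded version of $\tau_j^c$. Set
\[
\Pi=\hat\pi+\lambda\hat\beta+\kappa\sum_iH_i .
\]
After normalization, its outcome is within $\lambda+n\kappa\le2\lambda$ of that of $\pi$. It remains to verify the hypothesis of Lemma~\ref{Limp}. Below, reachability always refers to $\Pi$, so $\Delta^*_\Pi$ is the weighted sum of the contributions of its components.

\emph{Step 3: the punishments are reachable.} The padded version of every script in $\Sigma_j$ has positive probability under $H_j$. Hence all of $Z_j$ is reachable before $j$ has moved. Likewise, if $(S^0,\dots,S^l)$ is on path under $\pi$ or $\beta$, all of $S^l$ is reachable at the end of its block $l$.

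In a schedule $\hat\omega$ of $\hat\pi$ or $\hat\beta$, while one player goes through a block, every other player has either not started or is at the end of a block. So if the last request of a padded history $\hat h$ lies in the last block of the original history $h$, then
\[
d^*(\hat\omega,\hat h,b)\le d(\omega,h,b)+\eta .
\]
Because padding depends only on the past, the event that $\hat h$ occurs is a disjoint union of such events $h$. Summing the bounds of Lemma~\ref{Lpad} over them shows that, for every history $h$ of $\Pi$ and every $b\in X(h)$,
\begin{equation}\label{e1}
\Delta^*_{\hat\pi}(h,b)\ge-2\eta\,\hat\pi(h),\qquad \Delta^*_{\hat\beta}(h,b)\ge(\theta-\eta)\hat\beta(h)\ge\tfrac\theta2\,\hat\beta(h).
\end{equation}

\emph{Step 4: incentives are strict.} Let $h$ be a history of $i$, and $b\in X(h)$. Under $H_i$ she moves first, so $d^*\le m_i(b)+\eta$, and she earns at least $M_i(a(\tau))-\theta/2$. Lemma~\ref{Llad} gives
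\begin{equation}\label{e2}
\Delta^*_{H_i}(h,b)\ge\big(\theta-\tfrac\theta2-\eta\big)H_i(h)\ge\tfrac\theta4H_i(h),\qquad H_i(h)\ge\tfrac\theta2\,\hat\pi(h).
\end{equation}
If $j\ne i$ and $H_j(h)>0$, then $h$ is a history of the padded version of some $\tau_i^c$ with $c\in Q$, so $\hat\beta(h)\ge\gamma/|Q|$. In all cases, therefore,
\begin{equation}\label{e3}
-\Delta^*_{H_j}(h,b)\le H_j(h)\le\frac{|Q|}{\gamma}\,\hat\beta(h).
\end{equation}
Combining \eqref{e1}--\eqref{e3},
\begin{align*}
\Delta^*_\Pi(h,b)&\ge\Big(\frac{\lambda\theta}2-\frac{\kappa n|Q|}\gamma\Big)\hat\beta(h)+\Big(\frac{\kappa\theta}4-\frac{4\eta}\theta\Big)H_i(h)\\
&=\frac{\lambda\theta}4\,\hat\beta(h)+\frac{\kappa\theta}8\,H_i(h).
\end{align*}
By \eqref{e2} and \eqref{e3}, $\Pi(h)>0$ implies $\hat\beta(h)>0$ or $H_i(h)>0$. The bound is then positive and independent of $b$, and Lemma~\ref{Limp} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
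A strict equilibrium is a Nash equilibrium, so (ii) implies (i). Lemma~\ref{L1} shows that (i) implies (iii). Since the Prokhorov distance is at most the total variation distance, Proposition~\ref{P1} shows that (iii) implies (ii). By Lemma~\ref{L1}, every plausible outcome is within $\delta_k$ of $\mathcal L(G^k,2w(\delta_k))$. By Proposition~\ref{P1}, for any $\lambda>0$ and all large $k$, every point of this polytope is within $\lambda$ of a plausible outcome.
\end{proof}

\section{Appendix of Section \ref{S5}}\label{AC}

One construction yields both Theorem~\ref{T2} and Proposition~\ref{P2}.

\begin{lemma}\label{Lcore}
Assume (C1). Let $a^*\in A$, $0\le p<1/n$, and $\xi\ge0$. Suppose that for every non-empty $J$ and every $x_J$ there are $j\in J$ and $c_{-J}$ with
\begin{equation}\label{star}
(1-np)\,u_j(x_J,c_{-J})+p\,m_j(x_j)+(n-1)p\,u_j(x_j,a^*_{-j})\le u_j(a^*)-\xi .
\end{equation}
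Then, for every $\eta>0$, the profile $a^*$ is the outcome of a plan with margin $\xi-\eta$.
\end{lemma}

\begin{proof}
Take a $\delta$-grid $G$ that contains $a^*$, with $w(2\delta)\le\eta$. Start from $R_i=\{a_i^*\}$ and enlarge these sets as follows until $R_i=G_i$ for all $i$. Let $J=\{i:R_i\ne G_i\}$. For $i\in J$, the open $\delta$-neighborhoods of $R_i$ and $G_i\setminus R_i$ cover the connected set $A_i$, and so intersect. Hence there are $x_i\in R_i$ and $b_i\in G_i\setminus R_i$ at distance less than $2\delta$. Choose $j$ and $c_{-J}$ satisfying \eqref{star} for this $x_J$, and add $b_j$ to $R_j$.

Let $\omega_0$ be the elementary schedule that discards the actions in the reverse order of their addition. Let $\omega_i$ be obtained from $\omega_0$ by moving $i$'s requests to the front. Give $\omega_0$ probability $1-np$ and each $\omega_i$ probability $p$. All these schedules have the same scripts, and end in $a^*$.

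When $b_j$ is discarded in $\omega_0$, each other member $i$ of $J$ still holds $x_i$, and each non-member holds her entire grid. So $d\le u_j(x_J,c_{-J})+\eta$. In $\omega_j$ we have $d=m_j(b_j)\le m_j(x_j)+\eta$. In the remaining schedules, $d\le u_j(b_j,a^*_{-j})\le u_j(x_j,a^*_{-j})+\eta$. By \eqref{star}, the margin at this request is at least $\xi-\eta$. For an action $b$ discarded when $A_j$ is reduced to $G_j$, the same bounds hold with $J=\{j\}$ and $x_j=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Apply Lemma~\ref{Lcore} with $p=\xi=0$, and then Proposition~\ref{P1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
The results in question use (C2) only to establish regularity. Under the new condition, $m_i(b)<u_i(a^*)$ for all $b$: use $J=\{i\}$ if $b\ne a_i^*$, and the last part of the condition if $b=a_i^*$. So $\gamma_1:=\min_i(u_i(a^*)-v_i)>0$. Let
\[
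O_j=\big\{b\in A_j:(n-1)\big(u_j(b,a^*_{-j})-u_j(a^*)\big)<\gamma_1/2\big\},
\]
an open neighborhood of $a_j^*$. If $x_J\in\prod_{j\in J}O_j$, choose $j$ and $c_{-J}$ satisfying \eqref{core}; for $x_J=a^*_J$, take $c_{-J}=a^*_{-J}$. Then \eqref{star} holds with $\xi=p\gamma_1/2$. On the compact complement of $\prod_{j\in J}O_j$, the continuous function $\min_{j\in J}\min_{c_{-J}}\big(u_j(x_J,c_{-J})-u_j(a^*)\big)$ is bounded above by a negative number. So \eqref{star} holds there too, with the same $\xi$, for small $p>0$. By Lemma~\ref{Lcore}, $a^*$ is the outcome of a strictly obedient plan. Lemma~\ref{Lgap} now gives (R1) and (R2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
\emph{Plausible outcomes are secure.} Fix a Nash equilibrium and $t\le v_i$. Let $i$ follow her strategy until it first calls for a move whose label contains no action with $m_i\ge t$, and at that point hold on to such an action instead. This changes play exactly on the event that she would have ended with $m_i(a_i)<t$, and on that event it gives her at least $t$. So \eqref{secure} holds. If $\mu$ is a limit of Nash outcomes, the inequality passes to the limit at every $t$ that is not an atom of $m_i(a_i)$ under $\mu$. The left side of \eqref{secure} is left-continuous in $t$, so it holds for all $t\le v_i$.

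\emph{Secure outcomes are strictly plausible.} Let the game be regular, and let $\mu$ be secure and supported on $Y$. Fix $\eta>0$ and $\delta\in(0,\eta]$ with $w(\delta)\le\eta$. For player $i$, put $t_k=v_i-k\eta$ and $B_k=\{b:m_i(b)<t_k\}$ for $k\ge0$. These sets are eventually empty. Partition $A_i$ into finitely many Borel cells of diameter less than $\delta$, so that each $B_k$ is a union of cells. Let $G_i$ contain one representative of each cell, and let $P'_i\subseteq P_i$ be finite and $\delta$-dense in $P_i$.

Draw $a$ from $\mu$, and let $a'$ be the profile of representatives. Player $i$ is asked to reduce her set successively to
\begin{enumerate}
\item[1.] $G_i\cup P_i'$;
\item[2.] $(G_i\cap B_k)\cup P_i'$ for $k=0,1,\dots$, as long as $a_i'\in B_k$;
\item[3.] $\{a_i'\}\cup P_i'$;
\item[4.] $\{a_i'\}$.
\end{enumerate}
All requests of type 4 come after all other requests. At those other requests, \eqref{Pa} gives $d\le m_i(b)+\eta$.

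At a request of type 1, $m_i(b)\le v_i$, and security gives an expected payoff of at least $v_i-\eta$. The request of type 2 with index $k$ is made, always after the same history, on the event $a_i\in B_k$. It discards actions with $m_i(b)\le t_k+\eta$, and security gives a conditional expected payoff of at least $t_k-\eta$. At a request of type 3, $m_i(b)\le m_i(a_i')+\eta\le u_i(a')+\eta$ in every schedule. At a request of type 4, \eqref{Pb} gives $d\le u_i(b,a'_{-i})\le u_i(a')+2\eta$ in every schedule. If one history arises in several of these ways, the inequalities add up.

The plan is therefore $3\eta$-obedient, and its outcome is within $\eta$ of $\mu$. Let $\eta\to0$ and apply Theorem~\ref{T1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cburn}]
The extended game satisfies (C2) and has the same $v_i$, and the action $(b,z)$ guarantees $m_i(b)-z$. Take $\nu$ from Lemma~\ref{Lreg}. For a fine grid, each pair in (R1) and (R2) has the form $(f(b)-z,\,g(b)-z)$, where $\min u_i\le f<g\le\max u_i$ and $\max g>v_i$. As $z$ varies, the corresponding intervals sweep out $(f(b)-B,g(b))$. These larger intervals have a common point, since $\max f-B<\min g$. Their union is thus $(\min f-B,\max g)$, which contains $[\min g-B,v_i]$. So the extended game is regular. Punishments are costly on the profiles without burning, with $P_i=A_i\times\{B\}$. The proof of Theorem~\ref{T3} applies.
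\end{proof}

\begin{proof}[Proof of Proposition~\ref{P3}]
(i) We show by backward induction that, in every subgame, each player ends with the least element of her current set. Suppose this is true from the next stage on. A player's present move then has no effect on her opponent's final action. She therefore chooses a label whose least element is as small as possible. Since the labels cover her current set, that element is the least in her current set.

(ii) Write $S_j(y)$ for the current set of $j$ at a node $y$. Let $D\le1$ be the supremum of $a_j-\inf S_j(y)$ over players $j$, nodes $y$, and plays through $y$ on which all of $j$'s moves from $y$ onward have positive probability under her strategy. Consider an information set of $i$ with current set $S$, and a move of positive probability with label $S'$. Let $\ell$ be the expectation of $\inf S_j(y)$ under her beliefs there. The move yields at most $-\inf S'-\chi\ell$. Holding on to $b\in S$ yields at least $-b-\chi(\ell+D)$. Sequential rationality gives $\inf S'-\inf S\le\chi D$. Summing over at most $T$ moves gives $D\le T\chi D$. Hence $D=0$, and both players end at $0$.
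\end{proof}

\section{Appendix of Section \ref{S6}}\label{AD}

\begin{proof}[Proof of Proposition~\ref{P4}]
The base game has the symmetric equilibrium $x^C=1/(3-r)\in(0,\bar q)$, with profit $(x^C)^2/\bar q>0=v_i$. By Lemma~\ref{Lreg}, applied to a grid that contains it, this equilibrium is the outcome of a strictly obedient plan. For all $a$,
\[
u_i(\bar q,a_j)=-\bar q\,a_j\le-a_ia_j\le u_i(a).
\]
So $\bar q$ minimizes both $u_i(\cdot,x^C)$ and $M_i=u_i(\cdot,0)$. The interval $(0,\bar q]$ contains $\bar q$ and $x^C$, and on it $m_i<u_i(\cdot,x^C)\le M_i$. By Lemma~\ref{Lgap}, the game is regular.

The displayed inequality and the identity $m_i=u_i(\cdot,\bar q)$ show that punishments are costly on $A$, with $P_i=\{\bar q\}$. By the proof of Theorem~\ref{T3}, the plausible, strictly plausible, and secure outcomes coincide. Since $m_i$ is continuous and strictly decreasing, substituting $t=m_i(z)$ in \eqref{secure} gives the stated inequalities.
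\end{proof}

\end{document}
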